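\documentclass[aps,prl,reprint,nobibnotes]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}

\title{White Dwarf Cooling Constraints on the Photon's Spin Scale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
If the photon is a continuous spin particle (CSP) with spin scale $\rho$, hot matter radiates into partner helicities that are absent in QED. We compute the emission of the $h=\pm2$ modes by a collisional electron gas and show that it obeys a sum rule. For non-relativistic electrons with pressure $P_e$ and a collision rate well below the temperature $T$, the power per unit volume is $\alpha\rho^2TP_e/2m^2$, whatever the scattering mechanism or degeneracy. We extend this result to relativistic electrons and faster collisions, and find that the observed cooling of white dwarfs requires $\rho\lesssim5\times10^{-12}$ eV. This is eight orders of magnitude below the hydrogen 21cm constraint and about 200 times below the existing estimate from stellar cooling. The calculation uses only the on-shell CSP coupling. We also find that trapping of the partner modes leaves no allowed window between our limit and the 21cm limit.
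\end{abstract}

\maketitle

\textit{Introduction} - Lorentz symmetry labels a massless particle by a Casimir invariant $W^2=-\rho^2$, where the spin scale $\rho$ has units of energy \cite{Wigner}. QED sets $\rho=0$ for the photon. For any other value the photon is a continuous spin particle (CSP), with one state for each integer helicity $h$, and boosts mix these states. Consistent couplings of such a particle to charged matter have been constructed, first as soft factors \cite{ST1,ST2} and then in a gauge theory coupled to worldlines \cite{ST3,STZ,STQED,Fermion}. At energies $\omega\gg\rho$ the $h=\pm1$ modes behave like the usual photon. A charge with speed $v$ emits the neighboring modes $h=0,\pm2$ with a relative amplitude of order $\rho v/\omega$. How small $\rho$ must be is therefore a question for observation.

The existing laboratory limits come from hydrogen. Reilly, Schuster and Toro obtained $\rho\lesssim0.1$ eV from the 2s lifetime \cite{Rare}. Together with Russo, they improved this to $\rho\lesssim1$ meV using the 21cm transition \cite{21cm}. Both papers also mention that emission of partner modes from stars should be sensitive to $\rho\sim$ neV. They give this as an estimate, which \cite{Rare} describes as not robust. Ref.~\cite{21cm} further cautions that trapping inside the star may weaken the argument near $1$ meV. The thermalization of the partner modes by non-degenerate matter was studied in \cite{Thermo}, with soft factors attached to individual scattering events.

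In this letter, we derive a stellar limit. The main difficulty is that the bremsstrahlung spectrum of a partner mode grows as $d\omega/\omega^2$ at low frequency. The energy loss is thus dominated by frequencies at which successive collisions interfere \cite{LPM}, and it cannot be found by adding up single collisions. We resum the collisions with a kinetic equation and find that the integrated spectrum is fixed by equilibrium properties of the electrons. Our method draws on work on multiple scattering and sum rules in supernova matter \cite{RS,Sigl}, on soft photons in dense media \cite{KV}, and on the relation between thermal graviton emission and shear relaxation \cite{GL}.

The resulting luminosity is roughly proportional to the temperature times the volume integral of the electron pressure. This singles out faint white dwarfs, from which we obtain $\rho\lesssim5\times10^{-12}$ eV. We then follow the emission into the trapped regime and find that the excluded range extends without a gap to the limit of \cite{21cm}.
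\\

\textit{Theoretical Framework} - We use natural units with $e^2=4\pi\alpha$, and $m$ is the electron mass. A charge on a worldline $z(t)$ couples to an on-shell CSP photon of momentum $k=\omega(1,\hat{\mathbf k})$ through the vertex \cite{STZ,STQED,Rare}
\begin{equation}
\label{eq:vertex}
V_h=\sqrt2\,e\,\frac{k\cdot\dot z}{\rho}\,e^{ik\cdot z}\int_0^{2\pi}\frac{d\phi_\eta}{2\pi}\,e^{-ih\phi_\eta}\,e^{-i\rho\frac{\eta\cdot\dot z}{k\cdot\dot z}},
\end{equation}
up to a constant phase. Here $\eta=(0,\vec\eta)$, and $\vec\eta$ is a unit vector transverse to $\hat{\mathbf k}$ at azimuth $\phi_\eta$. The terms in the CSP current that are not yet fixed by theory drop out of this on-shell vertex \cite{STZ}. The spin-dependent coupling \cite{Fermion} is smaller by $\omega/p\sim10^{-3}$ for the electron momenta $p$ of interest, and we omit it.

Let the velocity have polar angles $(\theta,\phi)$ about $\hat{\mathbf k}$, and define
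\begin{equation}
v_\perp=v\sin\theta,\qquad D=1-v\cos\theta .
\end{equation}
Then $k\cdot\dot z=\omega D$, and the integral in Eq.~\eqref{eq:vertex} is a Bessel function. A wave of amplitude $a$ and energy density $2\omega^2|a|^2$ adds to the electron's Lagrangian the term
\begin{align}
L_I&=a\,j_h\,e^{-i(\omega t-\mathbf k\cdot\mathbf z)}+c.c., \notag\\
j_h&=\sqrt2\,e\,\frac{\omega D}{\rho}\,J_h\!\left(\frac{\rho v_\perp}{\omega D}\right)e^{ih\phi}.
\label{eq:jh}
\end{align}
As $\rho\to0$ we have $|j_{\pm1}|\to ev_\perp/\sqrt2$, which is the QED coupling to circular polarization. The argument of the Bessel function is at most about $10^{-6}$ in everything that follows, so we may use $J_{\pm2}(x)\simeq x^2/8$. This gives
\begin{equation}
\label{eq:gw}
j_{\pm2}=g\,w,\qquad g=\frac{e\rho}{4\sqrt2\,\omega},\qquad w=\frac{v_\perp^2e^{\pm2i\phi}}{D}.
\end{equation}

We keep only these two modes, since the other partner modes can only add to the energy loss. They are also the simplest to treat. In an isotropic plasma, a disturbance proportional to $e^{\pm2i\phi}$ carries no charge or current. It therefore does not mix with photons or plasmons, and the plasma frequency does not cut off its spectrum.

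We first compute the rate at which the plasma absorbs such a wave. To first order in $a$, the energy of an electron with given canonical momentum shifts by $\delta E=-L_I$. We write the distribution function as
\begin{equation}
f=f_0(E+\delta E)-f_0'(E)\left[\chi\,e^{-i(\omega t-\mathbf k\cdot\mathbf z)}+c.c.\right],
\end{equation}
where $f_0$ is the Fermi-Dirac distribution. The first term depends only on the full particle energy, so both the Poisson bracket and the collision integral vanish on it. Only its time derivative survives. The linearized Boltzmann equation is then
\begin{equation}
\label{eq:boltz}
(C-i\omega D)\,\chi=i\omega g\,a\,w ,
\end{equation}
where $C$ is the linearized collision operator. This description holds when $\omega$ and the collision rate are small compared to the electron kinetic energy and to the inverse duration of a collision. In a white dwarf core these scales are of order $100$ keV, while we need only $\omega\le2$ keV.

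Detailed balance makes $C$ self-adjoint and non-negative in the inner product
\begin{equation}
(A,B)=\int\frac{2\,d^3p}{(2\pi)^3}\,(-f_0')\,A^*B .
\end{equation}
It has no zero mode proportional to $e^{\pm2i\phi}$, because no conserved quantity has that form. The mean work done by the wave per unit time and volume is the average of $f\,\partial_t\delta E$ integrated over momenta, which equals $2\,\mathrm{Re}\,(i\omega gaw,\chi)$. Dividing by the energy density gives the net absorption rate
\begin{equation}
\label{eq:Gamma}
\Gamma(\omega)=g^2\,\mathrm{Re}\left(w,(C-i\omega D)^{-1}w\right).
\end{equation}
Emission follows from absorption by detailed balance \cite{Weldon}. The power emitted per unit volume into both helicities is
\begin{equation}
\label{eq:Q}
Q=\frac{1}{\pi^2}\int_0^\infty d\omega\,\frac{\omega^3\,\Gamma(\omega)}{e^{\omega/T}-1}.
\end{equation}
Emission by the much slower ions is negligible.
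\\

\textit{Results} - Since $D>0$, the operator $\tilde C=D^{-1/2}CD^{-1/2}$ is also self-adjoint and non-negative, and
\begin{equation}
(C-i\omega D)^{-1}=D^{-1/2}(\tilde C-i\omega)^{-1}D^{-1/2}.
\end{equation}
Let $d\mu(\nu)$ be the spectral measure of $\tilde C$ in the state $D^{-1/2}w$, normalized to unity. It is a probability distribution of relaxation rates $\nu>0$. With $S=(w,D^{-1}w)$, Eq.~\eqref{eq:Gamma} becomes
\begin{equation}
\label{eq:lorentz}
\Gamma(\omega)=\frac{\pi\alpha\rho^2S}{8\omega^2}\int d\mu(\nu)\,\frac{\nu}{\nu^2+\omega^2}.
\end{equation}
Each Lorentzian has area $\pi/2$ regardless of its width. We thus obtain the sum rule
\begin{equation}
\label{eq:sumrule}
\int_0^\infty d\omega\,\omega^2\,\Gamma(\omega)=\frac{\pi^2}{16}\,\alpha\rho^2S ,
\end{equation}
in which the collision operator no longer appears.

The weight $S$ is an equilibrium average. The angular integral, evaluated in the Supplementary Material, gives
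\begin{align}
S&=\int\frac{2\,d^3p}{(2\pi)^3}\,(-f_0')\,K(v), \notag\\
K(v)&=\left\langle\frac{v_\perp^4}{D^3}\right\rangle=\frac{3-v^2}{v}\ln\frac{1+v}{1-v}-6 .
\label{eq:K}
\end{align}
For slow electrons $K\simeq8v^4/15$, and an integration by parts gives $S=8P_e/m^2$ at any degeneracy, where $P_e$ is the electron pressure. In general we write $S=8rP_e/m^2$. For a degenerate gas, $r$ falls from $1$ to $0.71$ as the Fermi velocity $v_F$ rises from $0$ to $0.8$ (Table~\ref{tab}).

Inserting Eq.~\eqref{eq:lorentz} into Eq.~\eqref{eq:Q}, we find
\begin{equation}
\label{eq:main}
Q=Q_0\int d\mu(\nu)\,F(\nu),\qquad Q_0=r\,\frac{\alpha\rho^2\,T\,P_e}{2m^2},
\end{equation}
where, with $b(y)=y/(e^y-1)$ and $\zeta=\nu/2\pi T$,
\begin{align}
F(\nu)&=\frac2\pi\int_0^\infty d\omega\,\frac{\nu\,b(\omega/T)}{\nu^2+\omega^2} \notag\\
&=2\zeta\left[\ln\zeta-\psi(\zeta)\right]-1 .
\label{eq:F}
\end{align}
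The second line is Binet's integral for the digamma function $\psi$ \cite{DLMF}. When $\nu\ll T$ we have $F\to1$ and $Q=Q_0$. More frequent collisions then broaden the spectrum without changing the total power.

When $\nu\gtrsim T$, part of the spectrum lies above the thermal cutoff. This effect can be bounded using only the mean rate $\bar\nu=\int\nu\,d\mu$. The substitution $\omega=\nu x$ expresses $F$ as an average of $b(\nu x/T)$ with a fixed positive weight. Since $b$ is convex and decreasing, so is $F$. Jensen's inequality then gives
\begin{equation}
\label{eq:jensen}
Q\ge Q_0\,F(\bar\nu).
\end{equation}

We apply these results to a typical carbon-oxygen white dwarf with a hydrogen atmosphere, at the stage
\begin{align}
M&=0.6\,M_\odot, & R&=8.8\times10^8\ \text{cm}, \notag\\
L_\gamma&=10^{-3.5}L_\odot, & T&=0.40\ \text{keV},
\label{eq:star}
\end{align}
where $L_\gamma$ is the ordinary luminosity and $T$ is the temperature of the nearly isothermal core. These are representative values for standard cooling models \cite{Renedo,Althaus}. The core is still liquid, since crystallization begins near $10^{-3.7}$ to $10^{-3.8}L_\odot$ \cite{Althaus}. The central density is below $4.6\times10^6\ \text{g/cm}^3$, so $v_F\le0.8$ throughout.

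We do not need the density profile. The Supplementary Material shows that hydrostatic equilibrium implies $\int P_e\,dV\ge2G_NM^2/7R$. Using $r\ge0.7$ and $G_NM^2/R=6.74\times10^{61}$ eV, we have
\begin{equation}
\label{eq:L0}
L_0\equiv\int Q_0\,dV\ge\frac{\alpha\rho^2T}{10\,m^2}\,\frac{G_NM^2}{R}=7.5\times10^{49}\,\rho^2 .
\end{equation}
There we also find $\bar\nu\le1.35$ keV from the known electron-ion collision rate, so that $F(\bar\nu)\ge0.255$. Near the final limit, reabsorption matters only below about $0.5$ eV and lowers this factor to $0.24$. In natural units $L_\gamma=5.0\times10^{26}\ \text{eV}^2$, so the luminosity $L_2$ in the $h=\pm2$ modes satisfies
\begin{equation}
\label{eq:ratio}
\frac{L_2}{L_\gamma}\gtrsim\left(\frac{\rho}{5.3\times10^{-12}\ \text{eV}}\right)^2 .
\end{equation}

We adopt the usual requirement that a new cooling channel not exceed the ordinary one, $L_2\lesssim L_\gamma$ \cite{Raffelt}. Two observations support it here. First, the number of white dwarfs per magnitude is inversely proportional to the total loss rate. Equality would halve the counts at this luminosity and deplete fainter stars still more, because $L_2$ falls as a power of $T$ between $1$ and $2$, while $L_\gamma\propto T^n$ with $n\approx2.5$ to $3.5$. The measured luminosity function \cite{Harris} is instead well described by standard cooling, a fact used in \cite{Bottaro} to constrain light scalars.

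Second, cooling ages can be checked without knowing the stellar birth rate. For constant heat capacity, $L_2=L_\gamma$ would multiply the time taken to reach this stage by at most $\int_0^1dy/(1+y)=0.69$. In the cluster NGC 2158, whose faintest white dwarfs have a comparable luminosity, the standard cooling age is $1.8$ to $2.0$ Gyr and the main-sequence turn-off age is $1.9\pm0.2$ Gyr \cite{Bedin}. We conclude that
\begin{equation}
\label{eq:bound}
\rho\lesssim5\times10^{-12}\ \text{eV}.
\end{equation}
This is a factor of $2\times10^8$ below the constraint of \cite{21cm}.

For Eq.~\eqref{eq:bound} to be an upper limit, larger values of $\rho$ must not be rescued by trapping. The core does become opaque to the $h=\pm2$ modes well before $\rho$ reaches $1$ meV. However, the intensity leaving an isothermal region of optical depth $\tau$ is the Planck intensity times $1-e^{-\tau}$, and this only grows with $\rho$. An opaque core radiates as a black body at several million kelvin, whereas the visible surface is at $7000$ K. Only the cool outer layer could block this flux, and it contains too few fast electrons to do so. The estimate in the Supplementary Material gives $L_2>L_\gamma$ for all $\rho$ from $5.3\times10^{-12}$ eV to $1$ meV, with $L_2\gtrsim400\,L_\gamma$ at the upper end. Above $1$ meV the constraint of \cite{21cm} applies.
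\\

\textit{Discussion And Conclusion} - We have shown that the emission of the $h=\pm2$ modes of a CSP photon is governed by the sum rule in Eq.~\eqref{eq:sumrule}. The enhancement at low frequency makes the total power nearly independent of how the electrons scatter. As a result, the luminosity of a white dwarf in these modes is bounded below in terms of its mass, radius and core temperature, together with one known collision rate. The resulting limit is about 200 times below the neV estimate of \cite{Rare,21cm}, and together with the 21cm result it covers the meV range in which that estimate was in doubt.

Equations~\eqref{eq:sumrule}--\eqref{eq:jensen} follow from the on-shell vertex and linear kinetic theory. The numerical limit also relies on astrophysical input, namely the stellar parameters in Eq.~\eqref{eq:star} and the cooling criterion. It is an energy-loss bound of the usual kind, and we have not fitted evolutionary models to data or assigned a confidence level. It is fairly insensitive to this input. Tolerating $L_2=4L_\gamma$ would double the limit, and halving $T$ would weaken it by less than a factor of two. The Sun gives an independent check on most of the improvement. With $10^{57}$ non-degenerate electrons at a typical temperature of $0.7$ keV, and $F\approx1$, the requirement $L_2<0.1L_\odot$ gives roughly $\rho\lesssim2\times10^{-10}$ eV.

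Several refinements should strengthen the result. We evaluated $r$ and $\bar\nu$ at their least favorable values, omitted the $h=0$ mode, and did not use the older crystallized white dwarfs. The gain is likely to be modest, however. Equation~\eqref{eq:main} corresponds to a fractional cooling rate of order $\alpha\rho^2v^2/m$, so thermal emission over a time $t\sim10$ Gyr is unlikely to probe far below $\rho\sim\sqrt{m/\alpha t}\approx4\times10^{-13}$ eV. Going much further will probably require coherent effects at very low frequency. Many of these involve near fields, whose description awaits a definite off-shell CSP coupling.

\begin{thebibliography}{99}
\bibitem{Wigner} E.~P. Wigner, Annals Math. \textbf{40}, 149 (1939).
\bibitem{ST1} P.~Schuster and N.~Toro, JHEP \textbf{09}, 104 (2013), arXiv:1302.1198.
\bibitem{ST2} P.~Schuster and N.~Toro, JHEP \textbf{09}, 105 (2013), arXiv:1302.1577.
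\bibitem{ST3} P.~Schuster and N.~Toro, Phys. Rev. D \textbf{91}, 025023 (2015), arXiv:1404.0675.
\bibitem{STZ} P.~Schuster, N.~Toro, and K.~Zhou, JHEP \textbf{04}, 010 (2023), arXiv:2303.04816.
\bibitem{STQED} P.~Schuster and N.~Toro, Phys. Rev. D \textbf{109}, 096008 (2024), arXiv:2308.16218.
\bibitem{Fermion} S.~Kundu, A.~Russo, P.~Schuster, and N.~Toro, JHEP \textbf{11}, 125 (2025), arXiv:2505.14770.
\bibitem{Rare} A.~Reilly, P.~Schuster, and N.~Toro, arXiv:2505.01500.
\bibitem{21cm} A.~Reilly, A.~Russo, P.~Schuster, and N.~Toro, arXiv:2505.15890.
\bibitem{Thermo} P.~Schuster, G.~Sundaresan, and N.~Toro, Phys. Rev. D \textbf{111}, 056019 (2025), arXiv:2406.14616.
\bibitem{LPM} L.~D. Landau and I.~Pomeranchuk, Dokl. Akad. Nauk SSSR \textbf{92}, 535 (1953); A.~B. Migdal, Phys. Rev. \textbf{103}, 1811 (1956).
\bibitem{RS} G.~Raffelt and D.~Seckel, Phys. Rev. Lett. \textbf{67}, 2605 (1991).
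\bibitem{Sigl} G.~Sigl, Phys. Rev. Lett. \textbf{76}, 2625 (1996).
\bibitem{KV} J.~Knoll and D.~N. Voskresensky, Annals Phys. \textbf{249}, 532 (1996).
\bibitem{GL} J.~Ghiglieri and M.~Laine, JCAP \textbf{07}, 022 (2015).
\bibitem{Weldon} H.~A. Weldon, Phys. Rev. D \textbf{28}, 2007 (1983).
\bibitem{DLMF} \textit{NIST Digital Library of Mathematical Functions}, Sec.~5.9.
\bibitem{Renedo} I.~Renedo \textit{et al.}, Astrophys. J. \textbf{717}, 183 (2010), arXiv:1005.2170.
\bibitem{Althaus} L.~G. Althaus \textit{et al.}, Astron. Astrophys. \textbf{537}, A33 (2012), arXiv:1110.5665.
\bibitem{Raffelt} G.~G. Raffelt, \textit{Stars as Laboratories for Fundamental Physics} (University of Chicago Press, 1996).
\bibitem{Harris} H.~C. Harris \textit{et al.}, Astron. J. \textbf{131}, 571 (2006).
\bibitem{Bottaro} S.~Bottaro, A.~Caputo, G.~Raffelt, and E.~Vitagliano, JCAP \textbf{07}, 071 (2023), arXiv:2303.00778.
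\bibitem{Bedin} L.~R. Bedin \textit{et al.}, Astrophys. J. Lett. \textbf{708}, L32 (2010), arXiv:0912.0257.
\bibitem{YU} D.~G. Yakovlev and V.~A. Urpin, Sov. Astron. \textbf{24}, 303 (1980).
\bibitem{Potekhin} A.~Y. Potekhin, D.~A. Baiko, P.~Haensel, and D.~G. Yakovlev, Astron. Astrophys. \textbf{346}, 345 (1999), arXiv:astro-ph/9903127.
\bibitem{Chandra} S.~Chandrasekhar, \textit{An Introduction to the Study of Stellar Structure} (University of Chicago Press, 1939).
\bibitem{CRV} A.~Caputo, G.~Raffelt, and E.~Vitagliano, JCAP \textbf{08}, 045 (2022).
\end{thebibliography}

\section{Supplementary Material}

\textbf{Angular Integral and Relativistic Factor}

Let $\gamma^{-2}=1-v^2$, so that $v_\perp^2=2D-D^2-\gamma^{-2}$. Using $D$ as the integration variable,
\begin{align}
K(v)=\frac{1}{2v}\int_{1-v}^{1+v}dD\,\bigg[&\frac{\gamma^{-4}}{D^3}-\frac{4\gamma^{-2}}{D^2} \notag\\
&+\frac{4+2\gamma^{-2}}{D}-4+D\bigg].
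\end{align}
The five terms integrate to $2v$, $-8v$, $(6-2v^2)\ln\frac{1+v}{1-v}$, $-8v$ and $2v$. Their sum gives Eq.~\eqref{eq:K}.

For degenerate electrons $-f_0'=\delta(E-E_F)$, where $E_F=\gamma m$ includes the rest mass. Hence $S=p_FE_FK(v_F)/\pi^2$. With $x=p_F/m$ and the standard degenerate pressure \cite{Chandra},
\begin{align}
P_e&=\frac{m^4}{24\pi^2}\left[x\gamma(2x^2-3)+3\sinh^{-1}x\right], \notag\\
r&=\frac{3x\gamma\,K(v_F)}{x\gamma(2x^2-3)+3\sinh^{-1}x}.
\label{eq:r}
\end{align}

\begin{table}[h]
\caption{The angular average $K$, the relativistic factor $r$, and the upper bound on $\bar\nu$ from Eqs.~\eqref{eq:nubar} and \eqref{eq:nu1} for pure oxygen. We use the last column for the whole star.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$v_F$ & $\to0$ & $0.4$ & $0.6$ & $1/\sqrt2$ & $0.8$\\
\hline
$K$ & $8v_F^4/15$ & $0.0158$ & $0.0997$ & $0.232$ & $0.482$\\
$r$ & $1$ & $0.95$ & $0.87$ & $0.80$ & $0.71$\\
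$\bar\nu_{\max}$ (keV) & $0.32$ & $0.40$ & $0.57$ & $0.81$ & $1.34$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textbf{Classical Check of the Sum Rule}

A charge on a given trajectory radiates an energy $\omega^2|A_h|^2\,d\omega\,d\Omega/16\pi^3$, where $A_h=\int dt\,j_he^{-i\omega s}$ and $s=t-\hat{\mathbf k}\cdot\mathbf z$. Since $ds=D\,dt$, Eq.~\eqref{eq:gw} gives
\begin{equation}
\omega A_{\pm2}=\frac{e\rho}{4\sqrt2}\int ds\,e^{-i\omega s}\,\frac{w}{D}.
\end{equation}
Summing over both helicities at $\omega>0$ is equivalent to integrating one helicity over all real $\omega$. Parseval's theorem then yields
\begin{equation}
\frac{dE_{\rm rad}}{d\Omega}=\frac{\alpha\rho^2}{64\pi}\int dt\,\frac{v_\perp^4}{D^3}.
\end{equation}
A charge whose direction is randomized over time therefore radiates a mean power $\alpha\rho^2K(v)/16$, which does not depend on its acceleration. The same steps for $h=\pm1$ give Larmor's formula. In a Fermi gas, each momentum state contributes with the variance of its occupation number, $f_0(1-f_0)=-Tf_0'$. The total is $\alpha\rho^2TS/16=Q_0$, in agreement with Eq.~\eqref{eq:main}.
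\\

\textbf{Relaxation Rates}

In the liquid core, electrons relax mainly by scattering on ions. We treat this scattering as elastic, as is standard in transport calculations \cite{YU,Potekhin}. The operator $C$ is then diagonal in spherical harmonics on the Fermi surface, with eigenvalues
\begin{equation}
\nu_\ell=n_iv_F\int d\sigma\,\left[1-P_\ell(\cos\vartheta)\right].
\end{equation}
Here $n_i$ is the ion density, and $d\sigma$ includes ion correlations. The Legendre polynomials obey $|P_\ell'|\le\ell(\ell+1)/2$ on $[-1,1]$. Hence $\nu_\ell\le\ell(\ell+1)\nu_1/2$, or $C\le-\tfrac12\nu_1\nabla^2$ in terms of the Laplacian on the unit sphere. Setting $u=w/D$, we obtain
\begin{equation}
\bar\nu=\frac{(u,Cu)}{S}\le\frac{\nu_1}{2K(v_F)}\left\langle|\nabla u|^2\right\rangle .
\end{equation}
The aberration map, for which $\sin\theta'=\sin\theta/\gamma D$, turns $u$ into the pure $\ell=2$ harmonic $\gamma^2v_F^2\sin^2\theta'\,e^{\pm2i\phi}$. This map is conformal, and the integral of $|\nabla u|^2$ is conformally invariant in two dimensions. Therefore $\langle|\nabla u|^2\rangle=6\cdot\tfrac{8}{15}\gamma^4v_F^4$, and
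\begin{equation}
\label{eq:nubar}
\bar\nu\le\frac{8\gamma^4v_F^4}{5K(v_F)}\,\nu_1 .
\end{equation}

The rate $\nu_1$ is the one that sets the electrical conductivity. For a liquid of ions with charge $Z$ and Coulomb coupling $\Gamma_i$, it is \cite{YU}
\begin{align}
\nu_1&=\frac{4}{3\pi}Z\alpha^2E_F\Lambda, \label{eq:nu1}\\
\Lambda&=\ln\left[\left(\frac{2\pi Z}{3}\right)^{1/3}\left(\frac32+\frac{3}{\Gamma_i}\right)^{1/2}\right]-\frac{v_F^2}{2}. \notag
\end{align}
The least favorable composition is pure oxygen, for which $\Lambda\simeq1.15-v_F^2/2$ at $\Gamma_i\sim100$. At $v_F=0.8$ we find $\nu_1=128$ eV and $\bar\nu\le10.5\,\nu_1<1.35$ keV. For $T=0.40$ keV this means $\zeta<0.54$. Since $\psi(0.54)=-1.7786$, Eq.~\eqref{eq:F} gives $F(\bar\nu)\ge0.255$.

To treat reabsorption we also need a rough lower limit on the rates. Only $\ell\ge2$ occurs in our sector, so $\tilde C\ge\min_{\ell\ge2}\nu_\ell/(1+v_F)$. Coulomb scattering favors forward angles, for which $\nu_\ell\gtrsim\nu_1$. Even for pure carbon, Eq.~\eqref{eq:nu1} gives $\nu_1/(1+v_F)>45$ eV. We adopt the lower estimate $\nu_{\min}=30$ eV, which enters Eq.~\eqref{eq:ratio} only through a $6\%$ correction.
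\\

\textbf{Pressure Integral and Core Temperature}

We adapt the classical argument for polytropes \cite{Chandra}. Let $\varrho$ be the mass density, $\Phi$ the gravitational potential, and $H=\int_0^PdP'/\varrho(P')$. Hydrostatic equilibrium gives $H+\Phi=-G_NM/R$ throughout the star. The virial theorem gives $\tfrac12\int\Phi\,dM=-3\int P\,dV$. Integrating the first relation over the mass, we find
\begin{equation}
\frac{G_NM^2}{R}=6\int P\,dV-\int H\,dM .
\end{equation}
A degenerate electron gas has $d\ln P/d\ln\varrho\le5/3$. Thus $\varrho(P')\le\varrho(P)(P'/P)^{3/5}$ for $P'<P$, and $H\ge5P/2\varrho$. It follows that
\begin{equation}
\int P\,dV\ge\frac27\,\frac{G_NM^2}{R}.
\end{equation}
The ions change the equation of state by a few percent. Their net pressure is negative, so that $P_e>P$.

The temperature in Eq.~\eqref{eq:star} can be checked against Ref.~\cite{Althaus}. There, a $0.6\,M_\odot$ model starts to crystallize at $10^{-3.84}L_\odot$ with $\Gamma_i\simeq210$. For a central density of $3.6\times10^6\ \text{g/cm}^3$ and $\langle Z^{5/3}\rangle\approx27$, this corresponds to $3.6\times10^6$ K. Scaling to $10^{-3.5}L_\odot$ with $n=2.5$ to $3.5$ gives $T=0.39$ to $0.42$ keV.
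\\

\textbf{Reabsorption and Trapping}

We evaluate $L_2$ on the standard stellar structure. A result $L_2>L_\gamma$ means that this structure could not cool at the observed rate. We divide the star into an outer layer, containing the outermost $10^{-4}$ of the mass, and the interior.

In the interior, Eq.~\eqref{eq:lorentz} implies $\Gamma\le\pi\alpha\rho^2P_e/2m^2\omega^3$. No path is longer than $2R$, and $P_e\le1.3\times10^{21}\ \text{eV}^4$ for $v_F\le0.8$. With $\rho_{12}=\rho/10^{-12}$ eV, the optical depth obeys
\begin{equation}
\label{eq:tauin}
\tau_{\rm in}\le(\omega_*/\omega)^3,\qquad\omega_*=0.172\,\rho_{12}^{2/3}\ \text{eV}.
\end{equation}
The refractive index differs from unity by an amount of order $g^2S/\omega^2\lesssim\omega_*^3/R\omega^4$. This is below $10^{-9}$ at all frequencies that we rely on, which justifies using the on-shell vertex.

The outer layer contains non-degenerate and bound electrons, so Eq.~\eqref{eq:boltz} need not apply there. Its electrons are non-relativistic, and we use the golden rule for the operator $O=\sum_iw_i$ in a volume $V$:
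\begin{equation}
\Gamma(\omega)\le\frac{g^2}{2\omega V}\int dt\,e^{i\omega t}\langle O^\dagger(t)O(0)\rangle .
\end{equation}
The time integral is non-negative, and its integral over all $\omega$ is $2\pi\langle O^\dagger O\rangle$. Neglecting correlations between the momenta of different electrons, other than Pauli blocking, we have $\langle O^\dagger O\rangle\le\tfrac{8}{15}n_eV\langle v^4\rangle$. Hence, for free-free and bound-state absorption together,
\begin{equation}
\label{eq:envsum}
\int_0^\infty d\omega\,\omega^3\,\Gamma(\omega)\le\frac{\pi^2}{15}\,\alpha\rho^2n_e\langle v^4\rangle .
\end{equation}
We take the layer to be hydrogen lying above $0.95R$. Its electron column density is then $8\times10^{33}\ \text{cm}^{-2}$, or $3.2\times10^{24}\ \text{eV}^2$. The pressure at its base is about $1.5\times10^{18}\ \text{dyn/cm}^2$. This corresponds to $v_F\approx0.11$, so $\langle v^4\rangle<10^{-4}$. The kinetic Fermi energy there is about $7T$, so the electrons are already degenerate and conduct heat well. We assume only that the temperature exceeds $T/2$ everywhere below this layer.

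Rays that cross the region inside $0.8R$, which supplies nearly all of $\int P_e\,dV$, traverse the outer layer within $60^\circ$ of the vertical. Their path length in it is at most doubled. Averaged over the band $1\ \text{keV}<\omega<2\ \text{keV}$, the optical depth of the layer is therefore
\begin{equation}
\label{eq:tauout}
\bar\tau_{\rm out}\lesssim3.1\,(\rho/\text{meV})^2 .
\end{equation}
This is generous, since it assigns the entire weight in Eq.~\eqref{eq:envsum} to the band. The same equation shows that the outer layer is negligible in the first two of the following three ranges.

(i) $5.3\times10^{-12}\ \text{eV}\le\rho\le3\times10^{-10}$ eV. The normalized emission spectrum in Eq.~\eqref{eq:F} never exceeds $2/\pi\nu_{\min}$. Reabsorption thus removes a fraction of $L_0$ no larger than
\begin{equation}
\frac{2}{\pi\nu_{\min}}\int_0^\infty d\omega\left[1-e^{-(\omega_*/\omega)^3}\right]=0.86\,\frac{\omega_*}{\nu_{\min}}.
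\end{equation}
Equation~\eqref{eq:L0} reads $L_0/L_\gamma\ge0.15\,\rho_{12}^2$, so
\begin{equation}
\frac{L_2}{L_\gamma}\gtrsim0.15\,\rho_{12}^2\left(0.255-0.005\,\rho_{12}^{2/3}\right).
\end{equation}
Near the lower end this reduces to Eq.~\eqref{eq:ratio}. The right side has a single maximum and exceeds unity at both ends of the range, so it exceeds unity throughout.

(ii) $3\times10^{-10}\ \text{eV}\le\rho\le3\times10^{-7}$ eV. We keep only the band from $1$ to $2$ keV, where $b(\omega/T)\ge b(5)=0.034$. For $30\ \text{eV}\le\nu\le133$ keV we have $\nu/(\nu^2+\omega^2)\ge7.5\times10^{-6}\ \text{eV}^{-1}$ in this band. By Markov's inequality and the bound on $\bar\nu$, such rates carry at least $99\%$ of the measure $\mu$. The emitted spectrum therefore exceeds the constant $1.6\times10^{-7}L_0/\text{eV}$ across the band. Equation~\eqref{eq:tauin} gives $\tau_{\rm in}\le0.46$, so
\begin{equation}
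\frac{L_2}{L_\gamma}\gtrsim2.4\times10^{-5}\,e^{-0.46}\,\rho_{12}^2 .
\end{equation}
This rises from $1.4$ to $1.4\times10^6$ over the range.

(iii) $3\times10^{-7}\ \text{eV}\le\rho\le1$ meV. Let $B_\omega$ be the Planck intensity. The transfer equation along a ray (see e.g.~\cite{CRV}) has the solution
\begin{equation}
I_\omega=\int d\tau\,e^{-\tau}B_\omega\ge e^{-\tau_{\rm out}}\left(1-e^{-\tau_{\rm in}}\right)B_\omega(T/2).
\end{equation}
Let $\tau_1$ be the optical depth of the core along this ray at $\rho=3\times10^{-7}$ eV. Since optical depths grow as $\rho^2$, we have $1-e^{-\tau_{\rm in}}\ge1-e^{-\tau_1}\ge e^{-0.46}\tau_1$ in the band. The quantity $e^{-0.46}\tau_1B_\omega(T)$, summed over rays, is the spectrum that we bounded below by a constant at the top of range (ii). Two further factors now multiply it. The first is $B_\omega(T/2)/B_\omega(T)=1/(e^{\omega/T}+1)\ge1/150$. The second is the band average of $e^{-\tau_{\rm out}}$, which is at least $e^{-3.1}$ by Jensen's inequality and Eq.~\eqref{eq:tauout}. Altogether,
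\begin{equation}
\frac{L_2}{L_\gamma}\gtrsim\frac{1.4\times10^6}{150}\,e^{-3.1}\approx400 .
\end{equation}
The three ranges cover all values of $\rho$ between Eq.~\eqref{eq:bound} and the 21cm limit.

\end{document}
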